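\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title[Regular KP solitons under all Gel'fand-Dickey reductions]
{Classification of the regular KP solitons under all Gel'fand-Dickey reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Kodama and Li constructed regular solitons of the Gel'fand-Dickey $\ell$-reductions of the KP hierarchy from non-crossing permutations, and listed the possible configurations for $\ell=3$. We determine the possible configurations for every $\ell$ and every real spectral polynomial. When the polynomial has a level with $\ell$ distinct real roots, a family of sets of roots is realized by a regular soliton if and only if it is non-crossing and has no cycle on the odd roots or on the even roots. We compute the least $\ell$ for which a given permutation occurs. It follows that a regular soliton has at most $\lfloor(\ell-1)/2\rfloor$ resonant components and at most $\lfloor3\ell/2\rfloor-2$ groups of line solitons, and both bounds are sharp. We also count the permutations that occur.
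\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The line solitons of the Kadomtsev-Petviashvili (KP) equation
\[
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\]
have the form $u=2(\ln\tau)_{xx}$, where $\tau$ is a Wronskian built from real numbers $\kappa_1<\cdots<\kappa_M$ and a point $A$ of the Grassmannian $\Gr(N,M)$. The regular ones, called \emph{KP solitons}, come from the totally nonnegative part $\Gr(N,M)_{\ge0}$ \cite{KW}. Their asymptotic structure is recorded by a derangement $\pi(A)$ of $[M]=\{1,\ldots,M\}$ \cite{CK,K}.

Let $t_1=x,\ t_2=y,\ t_3=t,\ldots$ be the times of the KP hierarchy. A Gel'fand-Dickey $\ell$-reduction is specified by a real monic \emph{spectral polynomial} $\varphi(\kappa)=\sum_{n=1}^{\ell}c_n\kappa^n$, through the constraint
\begin{equation}\label{eq:red}
\partial_\varphi u=0,\qquad \partial_\varphi:=\sum_{n=1}^\ell c_n\frac{\partial}{\partial t_n}.
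\end{equation}
The choice $\varphi=\kappa^2$ gives the KdV equation. The choice $\varphi=\kappa^3-c\kappa$ with $c>0$ gives the good Boussinesq equation
\[
3u_{yy}-4cu_{xx}+(3u^2+u_{xx})_{xx}=0.
\]
We call $\varphi$ \emph{split} if $\varphi(\kappa)=\alpha$ has $\ell$ distinct real roots for some $\alpha$.

Huang, Kodama and Li \cite{HKL} studied the KP solitons of \eqref{eq:red} for split $\varphi$. They choose roots of $\varphi(\kappa)=\alpha_k$ at several levels $\alpha_k$, with a totally nonnegative matrix for each level. Their main theorem \cite[Theorem 3.8]{HKL} produces a regular soliton provided that the resulting permutations are mutually non-crossing. The non-crossing condition is also necessary, by the structure theorem for positroids of Ardila, Rinc\'on and Williams \cite{ARW}. The singular solutions obtained when it fails are described by Huang \cite{H}, and complex solitons of the $\ell$-reductions are treated by Kodama and Xie \cite{KX}.

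These results do not say which non-crossing configurations can be formed from the roots of a polynomial of degree $\ell$. For $\ell=3$ the answer is \cite[Theorem 4.2]{HKL}: there are two groups of solitons moving in opposite directions, together with at most one Y-soliton or one slow soliton. For the higher reductions, \cite{HKL} observes that $\ell-1$ groups can occur and leaves the details open.

In this paper we answer the question for all $\ell$. The real line splits into $p\le\ell$ intervals on which $\varphi$ is monotone, called \emph{branches}, and $p=\ell$ if $\varphi$ is split. Each connected component of $A$ uses a set $S_k\subset[p]$ of branches. We call the multiset $\cS=\{S_1,\ldots,S_K\}$ the \emph{root pattern} of the soliton.

\medskip\noindent
\emph{Theorem \ref{thm:main}, for split $\varphi$.}
A multiset of subsets of $[\ell]$, each with at least two elements, is the root pattern of a KP soliton of \eqref{eq:red} if and only if
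\begin{itemize}
\item[(a)] no two of the sets cross, and
\item[(b)] the incidence graph between the sets and the odd indices is a forest, and so is the incidence graph between the sets and the even indices.
\end{itemize}
\medskip

The full theorem holds for every real $\varphi$ and gives a one-to-one parametrization of all the KP solitons. For $\ell=3$, condition (a) is empty and condition (b) says that at most one set contains both $1$ and $3$. This is the Boussinesq classification of \cite{HKL}. For general $\ell$ we obtain the following further results.
\begin{itemize}
\item Each derangement $\pi$ has an explicit index $\ind(\pi)$. It occurs for a split $\varphi$ of degree $\ell$ if and only if $\ind(\pi)\le\ell$ (Theorem \ref{thm:index}).
\item Components of sizes $m_1,\ldots,m_K$, of which $o$ are odd, can coexist for split $\varphi$ if and only if
\[
\textstyle\sum_k(m_k-2)+\max(1,o)\le\ell-1.
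\]
For every $\varphi$, the largest number of resonant components is exactly $\lfloor(p-1)/2\rfloor$ (Theorems \ref{thm:sizes} and \ref{thm:res}).
\item For split $\varphi$, the largest number of groups of line solitons is $\lfloor3\ell/2\rfloor-2$. This exceeds $\ell-1$ for all $\ell\ge4$ (Theorem \ref{thm:groups}).
\item The number of derangements of $[M]$ that occur has a rational generating function. It grows like $M^{\lfloor3\ell/2\rfloor-3}$, with an explicit constant (Theorem \ref{thm:count}).
\end{itemize}

Section \ref{sec:back} collects the known facts that we use. Section \ref{sec:main} proves the main theorem. Section \ref{sec:perm} treats the permutations and the resonances, and Section \ref{sec:count} the groups and the enumeration. Section \ref{sec:ex} spells out the cases $\ell=3,4,5$.

\section{Background}\label{sec:back}

\subsection{KP solitons}
Let $\kappa=(\kappa_1<\cdots<\kappa_M)$, let $A=(a_{ij})$ be a real $N\times M$ matrix of rank $N$, and put
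\[
E_j=\exp\Big(\sum_{n\ge1}\kappa_j^nt_n\Big),\qquad f_i=\sum_ja_{ij}E_j.
\]
The times are real, and finitely many of them are nonzero. The $\tau$-function is
\begin{equation}\label{eq:tau}
\tau=\operatorname{Wr}(f_1,\ldots,f_N)=\sum_{|I|=N}\Delta_I(A)E_I,\qquad
E_I=\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)\prod_{i\in I}E_i>0,
\end{equation}
where $\Delta_I(A)$ is the minor on the columns $I$. We regard $A$ as a point of $\Gr(N,M)$.

A set $I$ with $\Delta_I(A)\ne0$ is a \emph{basis}. The \emph{components} of $A$ are the blocks of the finest partition of $[M]$ along which the row space is a direct sum. Two distinct indices lie in the same component exactly when replacing one by the other turns some basis into a basis \cite{O}. We call $A$ \emph{connected} if it has one component, and \emph{irreducible} if no component is a singleton.

A \emph{KP soliton} is a pair $(\kappa,A)$ with $A$ irreducible such that $\tau$ has no real zero. The times can be chosen to make any prescribed nonzero term of \eqref{eq:tau} dominant. Hence $\tau$ has no real zero exactly when all nonzero minors have the same sign, that is, when $A\in\Gr(N,M)_{\ge0}$. See \cite{KW} for the sharper statement that involves only $x,y,t$.

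The irreducible points of the spaces $\Gr(N,M)_{\ge0}$, $0<N<M$, fall into nonempty cells $X_\pi$, one for each derangement $\pi$ of $[M]$ \cite{P,K}. A component with two elements gives one line soliton. A component with three or more elements is called \emph{resonant}, and one with three elements gives a Y-soliton.

\subsection{Non-crossing partitions}
Two sets $S,S'$ of real numbers \emph{cross} if there are $a<b<c<d$ with $a,c$ in one of them and $b,d$ in the other. A partition is \emph{non-crossing} if no two of its blocks cross. A permutation of $[m]$ is \emph{stabilized-interval-free} if it maps no nonempty proper subinterval onto itself. Let $s_m$ be the number of these permutations, so that $s_2=1$, $s_3=2$, $s_4=7$ \cite{C}.

\begin{proposition}[{\cite[Section 7]{ARW}}]\label{prop:ARW}
The components of any $A\in X_\pi$ form a non-crossing partition $P(\pi)$. It is the finest non-crossing partition in which $j$ and $\pi(j)$ share a block for all $j$. Derangements correspond bijectively to non-crossing partitions without singletons, with a stabilized-interval-free permutation on each block.
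\end{proposition}

The next lemma is the $\kappa$-direct sum of \cite{HKL} (see also \cite{ARW}), with the signs written out.

\begin{lemma}\label{lem:sum}
The points of $\Gr(N,M)_{\ge0}$ with a given non-crossing partition $\{B_1,\ldots,B_K\}$ into components correspond bijectively to the tuples of connected points $A_k\in\Gr(n_k,|B_k|)_{\ge0}$ with $\sum n_k=N$.
\end{lemma}
\begin{proof}
Number the blocks by increasing minima. For $j\in B_k$ put
\[
\epsilon_j=\prod_{r:\ \min B_k<\min B_r<j}(-1)^{n_r}.
\]
Given connected points $A_k\in\Gr(n_k,|B_k|)$, place $A_k$ in the $k$-th group of rows and in the columns $B_k$, and multiply column $j$ by $\epsilon_j$. Every point $A$ with these components arises once in this way.

A basis $I$ satisfies $|I\cap B_k|=n_k$ for all $k$. If $j\in B_k$, $j'\in B_r$ and $k<r$, the non-crossing condition shows that $j'<j$ exactly when $\min B_r<j$. So sorting the columns of $I$ by blocks produces the sign $\prod_{j\in I}\epsilon_j$, and
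\[
\Delta_I(A)=\prod_k\Delta_{I\cap B_k}(A_k).
\]
Thus $A$ is totally nonnegative if and only if every $A_k$ is.
\end{proof}

\subsection{The Gel'fand-Dickey $\ell$-reductions}
In \cite{HKL} the reduction is imposed by requiring $\varphi(\partial_x)f_i=\alpha_if_i$ for a suitable choice of the rows of $A$. This says that $\varphi(\kappa_j)$ is constant on each component. It is equivalent to \eqref{eq:red}.

\begin{lemma}\label{lem:red}
A KP soliton satisfies \eqref{eq:red} if and only if $j\mapsto\varphi(\kappa_j)$ is constant on each component of $A$.
\end{lemma}
\begin{proof}
We have $\partial_\varphi E_I=\varphi(I)E_I$, where $\varphi(I)=\sum_{i\in I}\varphi(\kappa_i)$. By the exchange description of the components, the stated condition holds exactly when $\varphi(I)$ is the same for all bases. In that case $\partial_\varphi\tau/\tau$ is constant, and \eqref{eq:red} follows.

Conversely, \eqref{eq:red} makes $\partial_\varphi\tau/\tau$ an affine function of $x$. It is a weighted average of the numbers $\varphi(I)$, so it is bounded and hence independent of $x$. As $x\to-\infty$ it tends to $\varphi(I_0)$, where the pivot set $I_0$ is the unique basis minimizing $\sum_{i\in I}\kappa_i$. Therefore $\partial_\varphi\tau=\varphi(I_0)\tau$. The $E_I$ are linearly independent, so $\varphi(I)=\varphi(I_0)$ for every basis.
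\end{proof}

The value of $\varphi$ on a component is called its \emph{level}.

\section{Spectral curves and the root patterns of the KP solitons}\label{sec:main}

\subsection{The branches of the spectral curve}
Let $\zeta_1<\cdots<\zeta_{p-1}$ be the points where $\varphi$ has a local extremum, so that $p\le\ell$. The branches are
\[
J_1=(-\infty,\zeta_1],\quad J_2=(\zeta_1,\zeta_2],\quad\ldots,\quad J_p=(\zeta_{p-1},\infty).
\]
Put $\sigma_i=(-1)^{p-i}$. Then $\sigma_i\varphi$ is strictly increasing on $J_i$. For $\alpha\in\varphi(J_i)$, let $\kappa_i[\alpha]$ be the root of $\varphi(\kappa)=\alpha$ in $J_i$. If $\varphi$ is split, then $p=\ell$ by Rolle's theorem, and there is an open interval $W$ contained in every $\varphi(J_i)$.

Let $P$ be a non-crossing partition of $[M]$ without singletons. An \emph{arch} is a pair $F=(b,b')$ of consecutive elements of one block. The indices strictly between $b$ and $b'$ form a union of blocks, which are said to lie \emph{under} $F$. The outermost of these blocks, $C_1,\ldots,C_r$ from left to right, are the \emph{children} of $F$. Here $r=0$ is allowed.

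We refer to the passage from $g$ to $g+1$ as \emph{step} $g$. The steps \emph{of $F$} are $b,\max C_1,\ldots,\max C_r$. They are the steps for which $F$ is the shortest arch with $b\le g<b'$. These sets of steps are blocks of the Kreweras complement of $P$ \cite{Kr}.

\begin{definition}
A \emph{labelling} of $P$ is a weakly increasing map $\beta:[M]\to[p]$ that is injective on each block. A step $g$ is \emph{flat} if $\beta(g)=\beta(g+1)$. An arch is \emph{monotone} if all its steps $g$ are flat and their labels $\beta(g)$ have the same parity. A \emph{height} is a function $h:[M]\to\R$, constant on blocks, such that
\[
\sigma_{\beta(g)}\big(h(g+1)-h(g)\big)>0\qquad\text{for every flat step }g.
\]
\end{definition}

A KP soliton of \eqref{eq:red} defines a labelling by $\kappa_j\in J_{\beta(j)}$, and a height by $h(j)=\varphi(\kappa_j)$.

\begin{lemma}\label{lem:height}
A labelling admits a height if and only if it has no monotone arch.
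\end{lemma}
\begin{proof}
If $h$ is constant on blocks, its increments over the steps of an arch add up to zero. For a height and a monotone arch these increments would all have one sign, which is impossible.

Conversely, suppose that no arch is monotone. Each arch then has a step that is not flat, or two flat steps with opposite signs $\sigma$. So we can choose numbers $\theta_g$ that add up to zero over the steps of each arch and satisfy $\sigma_{\beta(g)}\theta_g>0$ at all flat steps. Put $h(j)=\sum_{g<j}\theta_g$. For an arch $F=(b,b')$, the steps $b,\ldots,b'-1$ are the disjoint union of the steps of $F$ and of the arches under $F$. Hence $h(b)=h(b')$, and $h$ is a height.
\end{proof}

\subsection{Admissible patterns and the main theorem}
A \emph{pattern} is a finite nonempty multiset $\cS=\{S_1,\ldots,S_K\}$ of subsets of $[p]$, each with at least two elements. We fix a numbering of its members. The \emph{root pattern} of a soliton with components $B_k$ consists of the \emph{root sets} $S_k=\beta(B_k)$.

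\begin{definition}\label{def:adm}
A pattern is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] $S_j$ and $S_k$ do not cross for $j\ne k$. They may have common elements.
\item[(A2)] There are no distinct $k_1,\ldots,k_r$ and distinct $i_1,\ldots,i_r$ of the same parity, with $r\ge2$, such that $\{i_s,i_{s+1}\}\subset S_{k_s}$ for all $s$. Here $i_{r+1}=i_1$.
\end{itemize}
\end{definition}

Condition (A2) is the forest condition of the introduction. Its case $r=2$ shows that two members have at most two common elements. It also shows that a repeated member is a pair of indices of opposite parity.

An admissible pattern forces the order of the components on each branch. For $a\ne i$ let $d_i(a)\in\{1,\ldots,p-1\}$ be the residue of $a-i$ modulo $p$. If $i\in S_j\cap S_k$ and $S_j\ne S_k$, write
\[
j<_ik\qquad\text{if}\qquad d_i(a)>d_i(b)\ \text{ for some }a\in S_j\setminus\{i\},\ b\in S_k\setminus\{i\}.
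\]
If $S_j=S_k=\{i<i'\}$ and $j<k$, put $j<_ik$ and $k<_{i'}j$.

\begin{lemma}\label{lem:order}
Let $\cS$ be admissible.
\begin{itemize}
\item[(a)] The relation $<_i$ is a total order on $\{k:i\in S_k\}$.
\item[(b)] Order the pairs $(i,k)$ with $i\in S_k$ first by $i$ and then by $<_i$. The sets $B_k=\{(i,k):i\in S_k\}$ form a non-crossing partition $P(\cS)$. Its labelling $\beta(i,k)=i$ has no monotone arch.
\item[(c)] Let a labelled non-crossing partition have blocks $B_k$ with $\beta(B_k)=S_k$. Number blocks with equal root sets from the outside in. Then the blocks meet each set $\beta^{-1}(i)$ in the order $<_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $S_j\ne S_k$ both contain $i$, and put $X=d_i(S_j\setminus\{i\})$ and $Y=d_i(S_k\setminus\{i\})$. Since $X\ne Y$, at least one of $j<_ik$ and $k<_ij$ holds.

Suppose that both hold, so that $\max X>\min Y$ and $\max Y>\min X$. Crossing depends only on the cyclic order. So by (A1), no element of $X$ lies strictly between two elements of $Y$, and vice versa. It follows that $\min X=\min Y<\max X=\max Y$. Then $S_j$ and $S_k$ have three common elements, contrary to (A2).

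Thus $j<_ik$ implies $\min X\ge\max Y$, and hence $\min X+\max X>\min Y+\max Y$. So $<_i$ is the decreasing order of this sum, with ties between equal sets broken by their numbers.

(b) We first show that if $S_j$ and $S_k$ share two elements $i,i'$, then $<_i$ and $<_{i'}$ order $j,k$ in opposite ways. For equal sets this is the definition. Otherwise one of them, say $S_j$, has a third element $e$. If $d_i(e)<d_i(i')$, then $d_{i'}(e)>d_{i'}(i)$, so $k<_ij$ and $j<_{i'}k$. If $d_i(e)>d_i(i')$, all these inequalities are reversed.

Now suppose that four points alternate between two blocks. By (A1) their labels are not all distinct, so two successive ones have the same label $i$. Let the first belong to $B_j$ and the second to $B_k$, so that $j<_ik$. Continuing in cyclic order, we meet the remaining point of $B_j$, with a label $a\ne i$, and then that of $B_k$, with a label $b\ne i$. Thus $d_i(a)\le d_i(b)$. Strict inequality gives $k<_ij$, contrary to (a). Equality gives $a=b$ and $j<_ak$, contrary to the previous paragraph. Hence $P(\cS)$ is non-crossing.

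Suppose that an arch $(b,b')$ with children $C_1,\ldots,C_r$ is monotone. Then $r\ge1$, because $\beta(b)<\beta(b')$. The labels $i_0<\cdots<i_r$ of its steps have the same parity. The root set of $C_s$ contains $i_{s-1}$ and $i_s$, and the root set of the block of $b$ contains $i_0$ and $i_r$. This contradicts (A2).

(c) Two blocks with the same pair of labels are nested, so the assertion holds for them by the numbering. Let $S_j\ne S_k$, and let $d_i(a)>d_i(b)$ with $a\in S_j\setminus\{i\}$ and $b\in S_k\setminus\{i\}$. Write $x_j,x_k$ for the points of $B_j,B_k$ with label $i$. Write $x_j'$ for the point of $B_j$ with label $a$, and $x_k'$ for the point of $B_k$ with label $b$. If $x_k<x_j$, these points have the cyclic order $x_k,x_j,x_k',x_j'$, which is a crossing. Hence $x_j<x_k$.
\end{proof}

Write $j\to k$ if, for some $i$, either $j<_ik$ and $\sigma_i=1$, or $k<_ij$ and $\sigma_i=-1$. Let $\prec$ be the transitive closure of $\to$. The levels available to $S_k$ form the interval
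\[
R_k=\bigcap_{i\in S_k}\varphi(J_i).
\]

\begin{theorem}\label{thm:main}
Let $\varphi$ be any real spectral polynomial.
\begin{itemize}
\item[(a)] The root pattern of every KP soliton of \eqref{eq:red} is admissible.
\item[(b)] For an admissible pattern $\cS$, the relation $\prec$ is a strict partial order. The KP solitons of \eqref{eq:red} with pattern $\cS$ correspond bijectively to the following data:
\begin{itemize}
\item[(i)] levels $\alpha_k\in R_k$ with $\alpha_j<\alpha_k$ whenever $j\prec k$;
\item[(ii)] connected points $A_k\in\Gr(n_k,|S_k|)_{\ge0}$, where $1\le n_k<|S_k|$.
\end{itemize}
The parameters of the soliton are the roots $\kappa_i[\alpha_k]$ with $i\in S_k$, and its matrix is given by Lemma \ref{lem:sum}.
\item[(c)] An admissible pattern occurs if and only if every $R_k$ is nonempty and $\inf R_j<\sup R_k$ whenever $j\prec k$. If $\varphi$ is split, every admissible pattern occurs.
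\end{itemize}
\end{theorem}
\begin{proof}
(a) The components do not cross and $\beta$ is weakly increasing, so (A1) holds.

Suppose that (A2) fails, and draw the chords $\{i_s,i_{s+1}\}$ in a convex $p$-gon. By (A1) no two of them cross. No chord has vertices of the cycle on both sides, since the path through the other $r-2$ vertices would then contain a chord crossing it. Thus the cycle is a convex polygon, and after renumbering we have $i_1<\cdots<i_r$.

For $s<r$, let $x_s\in J_{i_s}$ and $x_s'\in J_{i_{s+1}}$ be the parameters of the component $k_s$ on these branches. Let $x_r\in J_{i_1}$ and $x_r'\in J_{i_r}$ be those of the component $k_r$. If $r=2$, number the two components so that $x_2<x_1$. Since the components do not cross,
\[
x_r<x_1<x_1'<x_2<x_2'<\cdots<x_{r-1}<x_{r-1}'<x_r'.
\]
Each of the pairs $(x_r,x_1),(x_1',x_2),\ldots,(x_{r-1}',x_r')$ lies on a single branch, and $\varphi$ has the same direction on all these branches. So the sequence of levels
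\[
\alpha_{k_r},\ \alpha_{k_1},\ \ldots,\ \alpha_{k_{r-1}},\ \alpha_{k_r}
\]
is strictly monotone, which is absurd.

(b) By Lemmas \ref{lem:height} and \ref{lem:order}(b), the partition $P(\cS)$ has a height $h$. If $j\to k$, then $h(B_j)<h(B_k)$. Hence $\prec$ has no cycle.

Take a soliton with pattern $\cS$. By Lemma \ref{lem:order}(c), its components meet each $J_i$ in the order $<_i$. Since $\sigma_i\varphi$ increases on $J_i$, its levels satisfy (i). Lemma \ref{lem:sum} supplies (ii).

Conversely, take levels as in (i). If $j<_ik$, then $\kappa_i[\alpha_j]<\kappa_i[\alpha_k]$. So the chosen roots are distinct and are ordered as in Lemma \ref{lem:order}(b). They form the non-crossing partition $P(\cS)$. Lemma \ref{lem:sum} combines the $A_k$ into a totally nonnegative point, and Lemma \ref{lem:red} gives \eqref{eq:red}. The two constructions are mutually inverse.

(c) Data (ii) always exist, for example $A_k=(1,\ldots,1)$. The stated conditions are clearly necessary for (i). If they hold, choose compact intervals $[a_k,b_k]\subset R_k$ such that $a_j<b_k$ whenever $j\prec k$. Let $L_{jk}$ be the largest length of a chain from $j$ to $k$, with $L_{kk}=0$. For small $\varepsilon>0$, the numbers
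\[
\alpha_k=\max_{j\preceq k}\,(a_j+\varepsilon L_{jk})
\]
lie in $[a_k,b_k]$ and satisfy $\alpha_j+\varepsilon\le\alpha_k$ for $j\prec k$. Finally, if $\varphi$ is split, every $R_k$ contains $W$, so the conditions hold.
\end{proof}

\section{Permutations and resonances under the $\ell$-reductions}\label{sec:perm}

\subsection{The index of a derangement}
We now decide from $\pi$ alone whether a cell $X_\pi$ occurs.

\begin{definition}\label{def:ind}
Define integers $\nu$ for the arches and blocks of $P(\pi)$, from the inside out. For a block $B$, let $\nu(B)$ be the sum of $\nu(F)$ over the arches of $B$. An arch $F$ is \emph{critical} if $\nu(C)$ is even for every child $C$. In particular, an arch without children is critical. Put
\[
\nu(F)=\sum_{C\text{ child of }F}\nu(C)+
\begin{cases}1&\text{if $F$ is critical},\\0&\text{otherwise}.\end{cases}
\]
The \emph{index} of $\pi$ is
\[
\ind(\pi)=1+\#\{\text{critical arches}\}=1+\sum_{B\text{ outermost}}\nu(B).
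\]
\end{definition}

Note that $\nu(F)$ counts the critical arches among $F$ and the arches under it, and that $\nu(F)\ge1$.

\begin{theorem}\label{thm:index}
Let $\pi$ be a derangement.
\begin{itemize}
\item[(a)] If a KP soliton with $A\in X_\pi$ satisfies \eqref{eq:red}, then $\ind(\pi)\le p\le\ell$.
\item[(b)] If $\varphi$ is split and $\ind(\pi)\le\ell$, there is $\kappa$ such that $(\kappa,A)$ satisfies \eqref{eq:red} for every $A\in X_\pi$.
\end{itemize}
Thus $\ind(\pi)$ is the least $\ell$ for which $\pi$ occurs, and all split polynomials of a given degree produce the same derangements.
\end{theorem}
\begin{proof}
(a) Let $\beta$ be the labelling of the soliton. By Lemma \ref{lem:height} it has no monotone arch. Put $w(F)=\beta(b')-\beta(b)$ for an arch $F=(b,b')$, and $w(B)=\beta(\max B)-\beta(\min B)$ for a block $B$. We show by induction that $w\ge\nu$.

For a block, this follows by summing over its arches. For an arch $F$ we have
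\[
w(F)=\sum_{C\text{ child}}w(C)+\sum_{g\text{ step of }F}\big(\beta(g+1)-\beta(g)\big)\ \ge\ \sum_{C\text{ child}}\nu(C).
\]
This suffices unless $F$ is critical and equality holds. In that case all steps of $F$ are flat, and every $w(C)=\nu(C)$ is even. Then $F$ is monotone, a contradiction.

Summing over the outermost blocks gives $\ind(\pi)-1\le\beta(M)-\beta(1)\le p-1$.

(b) Define
\[
\beta(j)=1+\#\{\text{critical arches }(b,b')\text{ with }b<j\}.
\]
Its values lie in $[\ell]$. For each arch $F=(b,b')$ we have $\beta(b')-\beta(b)=\nu(F)\ge1$, so $\beta$ is a labelling.

The first step of a critical arch is not flat. Any other arch has a child $C$ for which $\beta(\max C)-\beta(\min C)=\nu(C)$ is odd. If the steps just before and just after $C$ are both flat, their labels have opposite parity. Hence no arch is monotone.

Lemma \ref{lem:height} now gives a height $h$. After an increasing affine change we may assume that its values lie in $W$. The numbers $\kappa_{\beta(j)}[h(j)]$ increase strictly with $j$, and $\varphi$ is constant on each block. Lemma \ref{lem:red} completes the proof.
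\end{proof}

\begin{example}
The derangement $(1,6,9,5)(2,3,4)(7,8)$ is realized with $\ell=7$ in \cite[Example 3.2]{HKL}. Its critical arches are $(2,3)$, $(3,4)$, $(1,5)$, $(5,6)$ and $(7,8)$, so its index is $6$. It therefore occurs for $\ell=6$, and for no polynomial of smaller degree. The proof gives the root pattern $\{1,4,5,6\}$, $\{2,3,4\}$, $\{5,6\}$.
\end{example}

\subsection{The resonant components}

\begin{theorem}\label{thm:sizes}
Let $m_1,\ldots,m_K\ge2$, and let $o$ of these numbers be odd. The least index of a derangement whose components have these sizes is
\begin{equation}\label{eq:sizes}
1+\sum_{k=1}^K(m_k-2)+\max(1,o).
\end{equation}
Hence, for split $\varphi$, there is a KP soliton of \eqref{eq:red} with these component sizes if and only if \eqref{eq:sizes} is at most $\ell$.
\end{theorem}
\begin{proof}
For an arch $F$, let $\rho(F)$ be the sum of $|C|-2$ over all blocks $C$ under $F$, and let $o(F)$ be the number of these blocks that have odd size. Define $\rho(B)$ and $o(B)$ likewise, using $B$ itself and all blocks under its arches. The number $\rho+o$ is always even. We claim that
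\begin{equation}\label{eq:claim}
\nu(F)\ge\rho(F)+o(F)+1,\qquad \nu(B)\ge\rho(B)+\max(1,o(B)).
\end{equation}

By induction, each child $C$ of $F$ satisfies $\nu(C)\ge\rho(C)+o(C)$. If some $\nu(C)$ is odd, that inequality is strict by parity. Otherwise $F$ is critical. In either case the first inequality in \eqref{eq:claim} follows.

A block $B$ has $|B|-1$ arches $F$. Summing over them gives
\[
\nu(B)\ge\rho(B)+1+\sum_Fo(F),
\]
which implies the second inequality. Summing over the outermost blocks shows that the index is at least \eqref{eq:sizes}.

To attain this value, nest the blocks of even size, each under one arch of the next. The innermost one, of size $m$, has the odd value $\nu=m-1$. Each further block of even size $m$ adds $m-2$. So the nest has the odd value
\[
\nu=1+\sum_{m_k\text{ even}}(m_k-2).
\]
If $o=0$, we are done. Otherwise put the blocks of odd size side by side, where each has $\nu=m_k-1$. Then insert the nest, if there is one, under one of their arches. This increases the total by $\sum_{m_k\text{ even}}(m_k-2)$, and gives \eqref{eq:sizes}. The last assertion follows from Theorem \ref{thm:index}.
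\end{proof}

The number of resonances can be determined without assuming that $\varphi$ is split. The construction below removes the smallest oscillation of $\varphi$ repeatedly, as in persistence simplification \cite{ELZ}.

\begin{theorem}\label{thm:res}
Let $\varphi$ have $p\ge3$ branches. The largest number of resonant components of a KP soliton of \eqref{eq:red} is exactly $\lfloor(p-1)/2\rfloor$. It is attained by a soliton all of whose components are Y-solitons.
\end{theorem}
\begin{proof}
Each resonant component contributes at least $2$ to $\sum(m_k-2)+o$. By Theorems \ref{thm:index}(a) and \ref{thm:sizes}, this quantity is at most $p-1$. This gives the upper bound.

For the construction, let $f:\R\to\R$ be continuous, with $p$ strictly monotone branches and $|f|\to\infty$ at both ends. Let $Z\subset\R$ be finite. We claim that there are $\lfloor(p-1)/2\rfloor$ disjoint non-crossing triples on which $f$ is constant, with values outside $Z$. This is trivial for $p\le2$.

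For $p\ge3$, choose a bounded branch whose range is shortest. The ranges of its two neighbours contain the interior of this range. Take $\alpha\notin Z$ in that interior, and let $a<b<c$ be the roots of $f=\alpha$ on these three branches. Delete the interval $(a,c)$ and identify $a$ with $c$. The resulting function has $p-2$ branches, and we apply the induction hypothesis to it with the set $Z\cup\{\alpha\}$. The triples so obtained lie outside $[a,c]$, so none of them crosses $\{a,b,c\}$. This proves the claim.

Now take $f=\varphi$, put the matrix $(1,1,1)$ on each triple, and apply Lemmas \ref{lem:sum} and \ref{lem:red}.
\end{proof}

\section{Groups of solitons and the number of permutations}\label{sec:count}

Let $T(x)=1+xT(x)^3$ be the generating series of the quadrangulations of convex polygons. The classical Fuss-Catalan formulas (see e.g. \cite{S}) are
\begin{equation}\label{eq:FC}
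[x^n]\,T=\frac{(3n)!}{n!\,(2n+1)!},\qquad [x^n]\,T^2=\frac{(3n+1)!}{(n+1)!\,(2n+1)!}.
\end{equation}

\subsection{Groups of line solitons}
A \emph{group} of a KP soliton is a root set shared by two or more of its components. These components are line solitons that use the same two branches. The two counter-propagating families of the Boussinesq equation are the groups $\{1,2\}$ and $\{2,3\}$.

\begin{theorem}\label{thm:groups}
A KP soliton of \eqref{eq:red} has at most $\lfloor3p/2\rfloor-2$ groups. If $\varphi$ is split, the bound $\lfloor3\ell/2\rfloor-2$ is attained, with arbitrarily many solitons in each group. The number of sets of groups attaining it is $[x^n]\,T$ for $\ell=2n+2$, and $[x^n]\,T^2$ for $\ell=2n+3$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}(a), the groups are non-crossing chords of the $p$-gon that join vertices of opposite parity. Conversely, any set of such chords, taken with any multiplicities, is admissible. So it suffices to describe the maximal sets $\Gamma$ of such chords. The case $p=2$ is trivial, so let $p\ge3$.

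The set $\Gamma$ contains all sides $\{i,i+1\}$, and it dissects the polygon into regions. The vertices $v_1<\cdots<v_r$ of a region alternate in parity. If $r\ge5$, the chord $\{v_1,v_4\}$ could be added to $\Gamma$. Hence $r\le4$. Moreover, $r=3$ occurs exactly for the region adjacent to the side $\{1,p\}$ when $p$ is odd.

So for $p=2n+2$, the set $\Gamma$ is a quadrangulation and has $3n+1$ chords, sides included. For $p=2n+3$, it consists of quadrangulations of $\{1,\ldots,v\}$ and $\{v,\ldots,p\}$ for some even $v$, and it has $3n+2$ chords. Conversely, every chord of a quadrangulation joins vertices of opposite parity. The counts follow.
\end{proof}

Dissections of a polygon with alternately coloured vertices were studied, for a different purpose, by Sagan \cite{S}.

\subsection{Enumeration}
Let $D_\ell(M)$ be the number of derangements of $[M]$ with index at most $\ell$, and put $D_\ell(0)=1$. By Theorem \ref{thm:index}, this is the number of cells $X_\pi$ that occur for any split $\varphi$ of degree $\ell$.

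Give each point the weight $z$, each critical arch the weight $w$, and each block of size $m$ the weight $s_m$. Let $\cB=\sum_{c\ge1}\cB_cw^c$ count a block together with everything under it. Let $\cF=\sum_{c\ge1}\cF_cw^c$ count the contents of an arch, including the factor $w$ if the arch is critical. Write $\cB_{\rm ev}$ for the part of $\cB$ that is even in $w$. Proposition \ref{prop:ARW} and Definition \ref{def:ind} give
\begin{equation}\label{eq:system}
\cB=\sum_{m\ge2}s_mz^m\cF^{m-1},\qquad
\cF=\frac1{1-\cB}-\frac{1-w}{1-\cB_{\rm ev}},
\end{equation}
and
\begin{equation}\label{eq:D}
\sum_{M\ge0}D_\ell(M)z^M=\sum_{c=0}^{\ell-1}[w^c]\frac1{1-\cB}.
\end{equation}

\begin{theorem}\label{thm:count}
The series \eqref{eq:D} is a polynomial divided by $(1-z^2)^{\lfloor3\ell/2\rfloor-2}$. As $M\to\infty$,
\begin{align*}
D_{2n+2}(M)&=\frac{9^n+(-1)^M}{2\cdot4^n\,n!\,(2n+1)!}\,M^{3n}+O(M^{3n-1}),\\
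D_{2n+3}(M)&=\frac{9^n}{4^n\,(n+1)!\,(2n+1)!}\,M^{3n+1}+O(M^{3n}).
\end{align*}
\end{theorem}
\begin{proof}
Put $\delta=1-z^2$ and
\[
G_c=[w^c]\Big(\sum_{r\ge2}(\cB^r-\cB_{\rm ev}^r)+\frac{w}{1-\cB_{\rm ev}}\Big),\qquad
H_c=[w^c]\sum_{m\ge3}s_mz^m\cF^{m-1}.
\]
Both are polynomials in $z$ and in the $\cB_j,\cF_j$ with $j<c$. The system \eqref{eq:system} becomes
\begin{equation}\label{eq:rec}
\cB_c=z^2\cF_c+H_c,\qquad
\cF_c=\begin{cases}(G_c+H_c)/\delta&\text{for $c$ odd},\\ G_c&\text{for $c$ even}.\end{cases}
\end{equation}
Let $e(c)=(3c-1)/2$ for odd $c$ and $e(c)=3c/2-1$ for even $c$. We show by induction that $\delta^{e(c)}\cB_c$ and $\delta^{e(c)}\cF_c$ are polynomials.

Consider a product of at least two of the $\cB_j,\cF_j$, with indices adding up to $c$. Suppose that $a$ of the indices are odd and $b$ are even. Its denominator is at most the power $3c/2-a/2-b$ of $\delta$.
\begin{itemize}
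\item For even $c$, this exponent is at most $e(c)$, with equality only for $(a,b)=(2,0)$.
\item For odd $c$, it is at most $e(c)-1$, with equality only for $(a,b)=(3,0)$ and $(1,1)$.
\end{itemize}
The term $w/(1-\cB_{\rm ev})$ contributes $1$ for $c=1$. For odd $c\ge3$ it contributes an exponent at most $e(c)-2$. With \eqref{eq:rec}, this completes the induction. Since $e$ is strictly increasing and $e(\ell-1)=\lfloor3\ell/2\rfloor-2$, the first assertion follows.

Fix $\eta=\pm1$. Call the value of $\delta^{e(c)}\cF_c$ at $z=\eta$ the leading value of $\cF_c$, and similarly for the coefficients of the other series. Let $\Omega(w)$ be the generating series of the leading values of $\cF_c$ for odd $c$. By \eqref{eq:rec}, the $\cB_c$ with $c$ odd have the same leading values. The equality case for even $c$ shows that the leading series of the even parts of $\cF$ and $\cB$ are $\Omega^2$ and $(1+2\eta)\Omega^2$. The equality cases for odd $c$ then give
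\[
\Omega=w+\underbrace{\Omega^3+2(1+2\eta)\Omega^3}_{\text{from }G_c}+\underbrace{4\eta\,\Omega^3+7\,\Omega^3}_{\text{from }H_c}=w+(10+8\eta)\Omega^3.
\]
Hence $\Omega=w\,T\big((10+8\eta)w^2\big)$.

The leading series of $(1-\cB)^{-1}-1$ is $\Omega+(2+2\eta)\Omega^2$. So the value $q_\eta$ of the numerator of \eqref{eq:D} at $z=\eta$ is
\[
q_\eta=\begin{cases}(10+8\eta)^n\,[x^n]\,T&\text{for }\ell=2n+2,\\
(2+2\eta)(10+8\eta)^n\,[x^n]\,T^2&\text{for }\ell=2n+3.\end{cases}
\]
With $d=\lfloor3\ell/2\rfloor-2$, partial fractions give
\[
D_\ell(M)=\frac{q_1+(-1)^Mq_{-1}}{2^d\,(d-1)!}\,M^{d-1}+O(M^{d-2}).
\]
Substituting \eqref{eq:FC} proves the theorem.
\end{proof}

\section{Regular solitons for the $3$-, $4$- and $5$-reductions}\label{sec:ex}

In this section $\varphi$ is split.

\subsection{The Boussinesq equation}
For $\ell=3$, the admissible patterns consist of any numbers of copies of $\{1,2\}$ and $\{2,3\}$, and at most one of $\{1,3\}$ and $\{1,2,3\}$. This recovers \cite[Theorem 4.2]{HKL}. The recursion \eqref{eq:rec} gives $\cF_1=1/\delta$ and $\cF_2=z^4/\delta^2$, and then
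\[
\sum_MD_3(M)z^M=1+\frac{z^2+2z^3+z^6}{(1-z^2)^2}.
\]
Thus $D_3(M)=M-1$ for odd $M$, and $D_3(M)=M-2$ for even $M\ge4$.

\subsection{The $4$-reduction}
Every subset of $[4]$ with at least two elements, other than the four sides of the square, contains $\{1,3\}$ or $\{2,4\}$. Two members of an admissible pattern cannot contain the same diagonal, by (A2). They cannot contain different diagonals, by (A1). Theorem \ref{thm:main} therefore takes the following form.

\begin{corollary}
The root patterns for $\ell=4$ consist of any numbers of copies of $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{1,4\}$, together with at most one further set. That set may be either diagonal, any of the four triples, or $\{1,2,3,4\}$.
\end{corollary}

For example, take $\varphi=\kappa^4-4\kappa^2$, the levels $-7/4$ and $-3$, and
\[
\kappa=\Big(-\sqrt{7/2},\,-\sqrt3,\,-1,\,-\sqrt{1/2},\,\sqrt{1/2},\,1,\,\sqrt3,\,\sqrt{7/2}\Big).
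\]
Then $\pi=(1,8)(2,3)(4,5)(6,7)$ gives a KP soliton that uses all four sides. One more step of \eqref{eq:rec} gives
\[
\sum_MD_4(M)z^M=\frac1{1-z^2}+\frac{z^4}{(1-z^2)^2}+\frac{2z^3+7z^4+2z^5+2z^6+4z^7+z^8}{(1-z^2)^4}.
\]
So $D_4(M)=1,2,9,10,33,32,83$ for $M=2,\ldots,8$.

\subsection{The $5$-reduction}
This is the first reduction with two resonant components. The pattern $\{1,2,3\},\{3,4,5\}$ is admissible. For levels $\alpha<\alpha'$ in $W$, take the first three roots at the level $\alpha$ and the last three at the level $\alpha'$. Then
\[
\tau=\operatorname{Wr}(E_1+E_2+E_3,\ E_4+E_5+E_6)
\]
gives a regular solution made of two Y-solitons. There can be five groups, namely the four pairs $\{i,i+1\}$ and one of $\{1,4\}$ and $\{2,5\}$.

It is also the first reduction in which compatibility cannot be tested in pairs. Any two of the root sets $\{1,3\}$, $\{3,5\}$ and $\{1,5\}$ occur together in a KP soliton, but by (A2) all three never do.

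\subsection{Discussions}
As in \cite{HKL}, we have considered solitons with real and distinct parameters $\kappa_j$. Within this class, Theorem \ref{thm:main} is a complete classification for every spectral polynomial. By (A2), the only components that can be repeated are line solitons joining branches of opposite parity. Any other root set occurs at most once. So for split $\varphi$, the quadrangulations in Theorem \ref{thm:groups} list the maximal collections of species from which a regular soliton with a large number of components can be built.

\end{document}
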